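\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Through-flow prevents collapse]{Through-flow prevents collapse: time-periodic weak solutions for a viscous fluid under an elastic plate with large forces}
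\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Navier--Stokes equations in a periodic channel whose upper wall is an undamped, possibly nonlinear, elastic plate. Time-periodic solutions that stay away from the bottom have been constructed for small forces, and for large forces they need not exist. We show that a mean flow along the channel removes this obstruction. For time-periodic forces of arbitrary size there is a time-periodic weak solution without contact if one prescribes a large enough pressure gradient, or any positive power input, or any small enough non-zero net flux. Above the same threshold for the pressure gradient, every solution enters a fixed set of states with bounded energy and with a gap bounded from below, whatever its initial size. Thus contact is excluded even in infinite time. The proof rests on a distance estimate that controls the elastic energy and whose constants do not depend on the gap.
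\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid in a rigid bounded container responds to every time-periodic force with at least one time-periodic motion \cite{Pr}. For a container with an elastic wall, M\^{i}ndril\u{a} and Schwarzacher \cite{MS1} proved the corresponding statement for small forces. The restriction is geometric: a large force may press the wall against the rest of the boundary. It cannot simply be dropped, as Remark~\ref{rem:sharp} shows.

The vessels that motivate this theory, such as arteries and hoses, carry a net flow. We prove in two dimensions that this changes the answer. With a through-flow, time-periodic solutions without contact exist for forces of any size (Theorem~\ref{thm:main}). A strong enough through-flow keeps the channel open uniformly in time along every motion (Theorem~\ref{thm:abs}). The plate has no damping of its own.

\subsection{State of the art}
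The result of \cite{MS1} was extended to linear Koiter shells with dynamic pressure conditions in \cite{MS2}, and to nonlinear Koiter plates over a periodic channel in \cite{Mi}. Strong periodic solutions for damped structures were obtained in \cite{Cas,CK}. All these works assume small forces. For compressible fluids and viscoelastic beams see \cite{KMNT}.

For the Cauchy problem, weak solutions exist up to contact \cite{Gr}, and in two dimensions regardless of contact \cite{CGH}. Grandmont and Hillairet \cite{GH} proved that a damped beam does not reach the bottom in finite time. They adapted to the coupled system the functional $\int 1/h$, where $h$ is the gap, which is known from thin-film theory \cite{BF}. For the undamped beam, strong solutions up to contact were built in \cite{SS}. Recently Liu \cite{Liu} excluded contact in finite time for the unforced undamped beam, by smoothing the test function of \cite{GH} at a length that depends on $h$. His lower bound for the gap decays exponentially in time, so it gives no information on periodic motions or on long-time behaviour. Bounds that are uniform in time are available under a restriction on the initial data \cite{BKLM1,BKLM2}. We know of no earlier uniform bound for arbitrary initial data, even without forces.

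We use the test function of \cite{GH}, and the idea of smoothing it at a height-dependent length is that of \cite{Liu}. Our smoothing operator is different; see Remark~\ref{rem:new}. The link between flux and positivity has a steady counterpart in thin-film models of rimming flows, see \cite{CPT} and its references.

\subsection{Moving domains}
Let $\T=\R/\mathbb Z$. The plate is the graph of a function $h(t,\cdot)>0$ on $\T$, and the fluid fills
\[
\Omega_h=\{(x,y):x\in\T,\ 0<y<h(t,x)\}.
\]
The volume is conserved. We normalise it by $\int_\T h\,dx=1$, and we set the densities, the viscosity and the bending stiffness equal to one.

\subsection{The elastic energy}
For fixed $\alpha,\beta\ge0$ let
\[
K(h)=\int_\T \tfrac12h_{xx}^2+W(h_x)\,dx,\qquad W(s)=\tfrac\alpha2s^2+\tfrac\beta4s^4 .
\]
This covers the linear beam, with or without tension, and the one-dimensional form of the nonlinear Koiter energy in \cite{MS1,Mi}.

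\subsection{The coupled system}
With $\sigma=-pI+\nabla\bu+\nabla\bu^T$ we consider
\begin{equation}\label{system}
\begin{cases}
\partial_t\bu+(\bu\cdot\nabla)\bu=\operatorname{div}\sigma+\ff+G\be_1,\quad \operatorname{div}\bu=0&\text{in }\Omega_h,\\
\bu(t,x,0)=0,\quad \bu(t,x,h)=h_t\be_2&\text{on }\T,\\
h_{tt}+K'(h)=g-\be_2\cdot\sigma(t,x,h)(-h_x,1)^T&\text{on }\T .
\end{cases}
\end{equation}
The constant $G$ is the mean pressure gradient. As usual in a periodic channel, it acts as a body force. A pulsating part of the pressure gradient can be included in $\ff$.

Fix $T>0$. For functions on $\T\times(0,\infty)$ put $\|\varphi\|_*=\sup_{|U|\le1}\|\varphi\|_{L^2(U)}$, which is finite on $L^2+L^\infty$. The size of the forces is measured by
\[
n(t)=\|f_1(t)\|_*+\|(1+y)f_2(t)\|_*+\|g(t)\|_{L^2(\T)},\qquad N^2=\sup_t\int_t^{t+T}n^2\,ds .
\]
The energy, the flux through a cross-section and the mean flux are
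\[
E=\frac12\int_{\Omega_h}|\bu|^2+\frac12\int_\T h_t^2+K(h),\qquad F(t,x)=\int_0^hu_1\,dy,\qquad \Phi(t)=\int_\T F\,dx .
\]
Incompressibility gives $h_t=-F_x$. For a $T$-periodic solution the \emph{net flux}
\[
Q=\int_0^TF(t,x)\,dt=\int_0^T\Phi\,dt
\]
is therefore independent of $x$. The product $GQ$ is the work of the pressure gradient in one period.

\subsection{The main results}
Weak solutions are introduced in Definition~\ref{def:weak}; they always satisfy $h>0$. We use the threshold
\[
G_0(N)=0\quad\text{for }N\le N_0,\qquad G_0(N)=C_0(1+N)^{40}\quad\text{for }N>N_0,
\]
where the constants $N_0,C_0>0$ depend only on $T,\alpha,\beta$.

\begin{theorem}\label{thm:main}
Let $\ff,g$ be arbitrary $T$-periodic forces with $N<\infty$. In each of the following cases \eqref{system} has a $T$-periodic weak solution, with $\min h>0$.
\begin{enumerate}
\item[(a)] The pressure gradient $G$ is prescribed and $|G|\ge G_0(N)$.
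\item[(b)] The work $GQ=A$ is prescribed, where $A>0$ is arbitrary, and $G$ is an unknown.
\item[(c)] The net flux $Q$ is prescribed, $0<|Q|\le Q_0$, and $G$ is an unknown. Here $Q_0>0$ depends only on $N,T,\alpha,\beta$.
\end{enumerate}
Moreover, for any $A\ge0$, every $T$-periodic weak solution with $GQ\le A$ satisfies
\begin{equation}\label{gapflux}
|G|+\sup_tE\le C(N,A),\qquad \min h\ge c(N,A)\,|Q|^9 .
\end{equation}
\end{theorem}

In the second result the forces need not be periodic.

\begin{theorem}\label{thm:abs}
Let $N<\infty$ and $|G|\ge G_0(N)$. There are $h_*>0$ and $E_*<\infty$, depending only on $T,\alpha,\beta$ and on upper bounds for $N$ and $|G|$, with the following property. Every weak solution on $(0,\infty)$ satisfies $\inf h>0$ and $\sup E<\infty$, and
\[
\min_x h(t,x)\ge h_*,\qquad E(t)\le E_*\qquad\text{for all }t\ge t_* .
\]
The time $t_*$ depends only on the same quantities and on a bound for $E(0)+\int_\T h(0,x)^{-1}dx$.
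\end{theorem}

Such solutions exist for every initial state with finite energy and positive gap (Remark~\ref{rem:cauchy}). For small forces, both Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:abs} hold for all $G\in\R$, that is, at every Reynolds number. Driving a channel at prescribed power, as in (b), is a common alternative to prescribing the pressure gradient or the flux \cite{HQF}.

\begin{remark}[The through-flow is necessary]\label{rem:sharp}
None of the values $G=0$, $A=0$, $Q=0$ can be allowed for all forces. Let $h_0$ be smooth with mean one and negative somewhere, and take $\ff=0$, $g=K'(h_0)$. Suppose that a periodic weak solution has $GQ=0$. Since $g$ does not depend on time, the energy inequality gives $\bu=0$. The weak formulation \eqref{weak} with $q=1$ gives $G=0$. With $q_x=h-h_0$ it then gives $\langle K'(h)-K'(h_0),h-h_0\rangle=0$. By strict convexity $h=h_0$, which contradicts $h>0$.
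\end{remark}

\begin{remark}[Key novelty]\label{rem:new}
In \cite{MS1} the elastic energy is bounded by testing with the displacement. The cost of this test blows up as the gap closes. In \cite{GH,Liu} the gap is bounded in terms of the energy and the initial gap, and for a periodic solution neither is known. Proposition~\ref{prop:key} breaks this circle. Its constants are independent of the gap, and their growth in the energy is slow enough for the distance estimate to \emph{control} the energy and the pressure gradient. It can also be localised in $x$. This shows that a narrow gap cannot travel along the channel, and so it must block the flux.
\end{remark}

\begin{remark}[On the limits of the results]
The proof is two-dimensional: in three dimensions the fluid can pass around a point of contact. The exponents $40$ and $9$ are not meant to be optimal. We do not know whether (c) holds for large $|Q|$.
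\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} explains the mechanism and defines weak solutions. In Section~\ref{sec:proof} we first prove the key estimate. We deduce \eqref{gapflux} and Theorem~\ref{thm:abs} from it, and then construct periodic solutions by a degree argument for a Galerkin scheme. Some elementary inequalities are proved in the Appendix.

\section{Preliminary}\label{sec:prelim}

\subsection{Formal a-priori estimates}
This subsection is only motivation. Neglect inertia, take $W=0$, $\ff=0$, and use the lubrication law $12F=h^3(G+g_x-\partial_x^5h)$. Then
\[
\frac d{dt}\int_\T\frac6h=12\int_\T\frac{Fh_x}{h^3}=-\int_\T h_{xxx}^2+\int_\T g_xh_x .
\]
The pressure gradient has dropped out. Over a period, this identity bounds the elastic energy. The same computation for $\int\varphi/h$, with a cut-off function $\varphi(x)$, shows that a very narrow gap stays in place. Then $Q$ is almost zero and the fluid is almost at rest. But a plate of bounded energy cannot hold a fluid at rest against a very large $G$. Hence the gap is never very narrow if $G$ is large.

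For the full system the corresponding test function produces the term $\int h_{tx}^2$, which the fluid does not control. It also produces errors that grow with the energy. These two difficulties are treated in Subsections~\ref{ssec:smooth} and~\ref{ssec:key}.

\subsection{Function spaces}
We write $\|\cdot\|$ for the $L^2$ norm on $\T$ or on $\Omega_h$. Unless stated otherwise, the constants $c,C$ and those hidden in $\lesssim$ depend only on $T,\alpha,\beta$.

For a function $\psi$ on $\Omega_h$ let $\hat\psi(x,s)=\psi(x,sh(x))$, defined on $\Omega_1=\T\times(0,1)$. Put
\[
\cV=\{\hat\psi\in H^2(\Omega_1):\ \hat\psi=\hat\psi_s=0\text{ at }s=0,\ \ \hat\psi_s=0\text{ at }s=1\}.
\]
To $\hat\psi\in\cV$ we attach the velocity field and the flux
\[
\bw=(\psi_y,-\psi_x),\qquad q(x)=\psi(x,h(x)).
\]
Then $\bw=-q_x\be_2$ on the plate. Functions in $H^1(\T)$ are multipliers on $H^1(\Omega_1)$. Hence, for positive $h\in H^2(\T)$, the map $\hat\psi\mapsto\bw$ is an isomorphism of $\cV$ onto the space of solenoidal fields in $H^1(\Omega_h)$ that vanish on the bottom and are vertical on the plate. Its constants depend on $\min h$ and $\|h\|_{H^2}$. The stream function of $\bu$ is denoted by $\Psi$; its flux is $F$.

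We call $\psi$ \emph{admissible} if, on bounded time intervals,
\[
\hat\psi\in L^\infty_t\cV\cap H^1_tL^2(\Omega_1),\qquad q\in L^\infty_tH^3(\T)\cap H^1_tH^1(\T).
\]
We shall often use $\psi=q\,\chi(y/h)$, where $\chi(s)=3s^2-2s^3$ on $[0,1]$ and $\chi(s)=1$ for $s\ge1$.

\subsection{The definition of weak solutions}
Let $\omega=\partial_xu_2-\partial_yu_1$, and define
\begin{align*}
\Pi(\psi)&=\int_{\Omega_h}\bu\cdot\bw-\int_\T h_tq_x,\\
\cK(q)&=-\langle K'(h),q_x\rangle=\langle q_{xxxx},h_x\rangle+\int_\T W''(h_x)h_{xx}q_x,\\
\cR(\psi)&=\int_{\Omega_h}\big(\omega\psi_t-(\bu\cdot\nabla)\bu\cdot\bw+\ff\cdot\bw\big)+\int_\T\big(h_th_xq_t-h_t^2q_x-h_tq_{xt}-gq_x\big).
\end{align*}
Test a smooth solution of \eqref{system} with $(\bw,-q_x)$. We use Reynolds' transport theorem, the equality $\int\nabla\bu^T:\nabla\bw=0$, and the integration by parts
\begin{equation}\label{ibp}
\int_{\Omega_h}\bu\cdot\bw_t=\int_{\Omega_h}\omega\psi_t+\int_\T h_th_xq_t .
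\end{equation}
The result is
\begin{equation}\label{weak}
\frac d{dt}\Pi(\psi)+\int_{\Omega_h}\nabla\bu:\nabla\bw+\cK(q)=G\int_\T q+\cR(\psi).
\end{equation}

\begin{definition}\label{def:weak}
A pair $(\bu,h)$ is a \emph{weak solution} on an open interval $I$ if the following hold.
\begin{enumerate}
\item[(i)] On bounded subintervals, $h\in L^\infty_tH^2\cap W^{1,\infty}_tL^2$ and $\bu\in L_t^\infty L^2(\Omega_h)\cap L^2_tH^1(\Omega_h)$. The continuous function $h$ is positive on $\overline I\times\T$ and has mean one. The field $\bu$ is solenoidal and satisfies the boundary conditions in \eqref{system}.
\item[(ii)] Identity \eqref{weak} holds in the sense of distributions on $I$ for all admissible $\psi$.
\item[(iii)] In the sense of distributions, $\frac d{dt}E+\|\nabla\bu\|^2\le G\Phi+\int_{\Omega_h}\ff\cdot\bu+\int_\T gh_t$.
\end{enumerate}
The solution is \emph{$T$-periodic} if $I=\R$ and $\bu,h$ have period $T$.
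\end{definition}

The stream function of a test field of class $C^1$, as used in \cite{MS1}, is admissible. By \eqref{ibp}, condition (ii) therefore contains the usual weak formulation.

We use the right-continuous representative of $E$ and the absolutely continuous representative of $\Pi(\psi)$. Throughout, we abbreviate
\[
d(t)=\|\nabla\bu(t)\|,\qquad b=d+n,\qquad S(t)=\int_\T\frac{6}{h(t,x)}\,dx .
\]
By Lemma~\ref{lem:fluid}, the work of $\ff$ and $g$ is at most $Cnd$. Hence, for $s\le t$,
\begin{equation}\label{energy}
E(t)+\frac34\int_s^td^2\le E(s)+G\int_s^t\Phi+CN^2(1+t-s),\qquad |G\Phi|\le\frac14d^2+CG^2 .
\end{equation}

\section{Proof of the main results}\label{sec:proof}

In Subsections~\ref{ssec:smooth} and~\ref{ssec:key} we consider a weak solution on a time interval on which $E\le M$, where $M\ge1$. We use Lemmas~\ref{lem:fluid} and~\ref{lem:geo} freely. No constant in these two subsections depends on $\min h$.

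\subsection{A smoothing operator adapted to the gap}\label{ssec:smooth}
For a large constant $\lambda$, fixed in Lemma~\ref{lem:weight}, put
\[
\Lambda=\lambda M,\qquad \kappa=M^{3/4},\qquad a=\frac{\Lambda}{h^3}+\frac{\Lambda^2}{h^2},\qquad \ell=a^{-1/4},\qquad L=\partial_x^4-\kappa\partial_x^2+a .
\]
We have $a\ge\Lambda^2h^{-2}$ and, by the weighted inequality of the means, $a\ge\Lambda^{4/3}h^{-8/3}$. That is,
\begin{equation}\label{ell1}
\ell^2\le h/\Lambda,\qquad \ell^{3/2}\le h/\Lambda^{1/2}.
\end{equation}
Also $|\ell_x|\le\ell|h_x|/h$ and $|\ell_{xx}|\lesssim(\ell/h)(|h_{xx}|+h_x^2/h)$. With Lemma~\ref{lem:geo} we obtain
\begin{equation}\label{ell2}
\kappa\|\ell\|_\infty^2+\|\ell_x\|_\infty+\|\ell^{1/2}\ell_{xx}\|\le\eps_0:=C\lambda^{-1/3}.
\end{equation}
For $z\in H^2(\T)$ and $|p|\le4$ let
\[
\tn{z}_p=\|\ell^pz\|+\|\ell^{p+1}z_x\|+\|\ell^{p+2}z_{xx}\|.
\]

\begin{lemma}\label{lem:weight}
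If $\lambda$ is large enough, then $\eps_0\le1$ and, for $|p|,|r|\le4$,
\begin{equation}\label{w1}
\|\ell^{p+1/2}z\|_\infty\lesssim\tn z_p,\qquad \tn{\ell^rz}_{p-r}\lesssim\tn z_p .
\end{equation}
Moreover, for $-4\le p\le0$,
\begin{equation}\label{w2}
\tn z_p\lesssim\sup\{\langle Lz,\zeta\rangle:\ \tn\zeta_{-p-4}\le1\}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows by integrating the derivative of $\ell^{2p+1}z^2$. The difference $\ell^{p+2-r}(\ell^rz)_{xx}-\ell^{p+2}z_{xx}$ is a linear combination of
\[
\ell_x\,\ell^{p+1}z_x,\qquad \ell_x^2\,\ell^pz,\qquad (\ell^{1/2}\ell_{xx})\,\ell^{p+1/2}z .
\]
Its $L^2$ norm is therefore at most $C\eps_0\tn z_p$. This and the analogous bound for the first derivative give the second part of \eqref{w1}. Together with $\kappa\ell^2\le1$, they also give
\[
\langle Lz,\ell^{2p+4}z\rangle\ge\|\ell^{p+2}z_{xx}\|^2+\|\ell^pz\|^2-C\eps_0\tn z_p^2 .
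\]
An integration by parts shows $\|\ell^{p+1}z_x\|\lesssim\|\ell^pz\|+\|\ell^{p+2}z_{xx}\|$. For small $\eps_0$ the right-hand side above is thus at least $c\tn z_p^2$. Since $\tn{\ell^{2p+4}z}_{-p-4}\lesssim\tn z_p$, we get \eqref{w2}.
\end{proof}

From now on $\lambda$ is fixed. Take $\varphi=\varphi(x)$ with $\max_{j\le3}\|\varphi^{(j)}\|_\infty\le1$, and put
\[
v=\varphi h_x-\tfrac12\varphi'h .
\]
This choice is dictated by the identity
\begin{equation}\label{exact}
\frac d{dt}\int_\T\frac{6\varphi}h=12\int_\T\frac{Fv}{h^3},
\end{equation}
which follows from $h_t=-F_x$. At each time let $q\in H^2(\T)$ be the minimiser in
\[
J_v=\min_q\int_\T q_{xx}^2+\kappa\,(v-q)_x^2+a\,(v-q)^2\,dx,
\]
and let $e=v-q$. Then $q\in H^3(\T)$ and
\begin{equation}\label{EL}
q_{xxxx}=ae-\kappa e_{xx},\qquad\text{equivalently}\qquad Lq=av-\kappa v_{xx}.
\end{equation}
For $\varphi=1$, that is $v=h_x$, we write $q^\circ,e^\circ,J$ for $q,e,J_v$. Inserting $h_x=q^\circ+e^\circ$ and using \eqref{EL}, we find
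\begin{equation}\label{bil}
\langle q_{xxxx},h_x\rangle=\int_\T q_{xx}q^\circ_{xx}+\kappa e_xe^\circ_x+aee^\circ .
\end{equation}
This equals $J$ if $\varphi=1$. In general its modulus is at most $(JJ_v)^{1/2}$.

On bounded time intervals $h$ is bounded from below. So $q\in L^\infty_tH^3$, and $L^{-1}:H^{-3}\to H^1$ is bounded. As $h_t\in L^\infty_tL^2$, taking differences in \eqref{EL} shows that $q$ is Lipschitz in time with values in $H^1$, and
\begin{equation}\label{qt}
Lq_t=av_t+a_te-\kappa v_{txx}.
\end{equation}
In particular $\psi=q\chi(y/h)$ is admissible. The lower bound on $h$ is used only for this qualitative statement.

\begin{lemma}\label{lem:q}
Put $X=J_v+\|q^2/h\|_\infty$. For almost every time,
\begin{gather}
\|q\|_{H^1}\lesssim M^{1/2},\qquad \int_\T q^2/h\lesssim M^{1/2},\label{q1}\\
\|q_t\|\lesssim M^{1/2}d+J_v^{1/2},\qquad \Big|\int_\T h_tq_{xt}\Big|\lesssim Md^2+M^{1/2}d\,J_v^{1/2},\label{q2}\\
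X\lesssim J+M,\qquad\text{and}\qquad X\lesssim J+J^{1/2}\ \text{ if }\varphi=1.\label{q3}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{q1}.} Let $\tilde v$ minimise $\int\tilde v_x^2+(v-\tilde v)^2/\ell^2$. The minimum is at most $\|v_x\|^2\lesssim M$, and $\ell\tilde v_{xx}=(\tilde v-v)/\ell$. We have
\[
L(q-\tilde v)=a(v-\tilde v)-\kappa(v-\tilde v)_{xx}-\tilde v_{xxxx}.
\]
So \eqref{w2} with $p=-1$, together with $\kappa\ell^2\le1$, gives $\tn{q-\tilde v}_{-1}\lesssim M^{1/2}$. Hence $\|e/\ell\|+\|e_x\|\lesssim M^{1/2}$, and the first bound follows. By \eqref{ell1}, $\int e^2/h\le\Lambda^{-1}\|e/\ell\|^2\lesssim1$. Finally $\int v^2/h\lesssim1+\int h_x^2/h\lesssim M^{1/2}$.

\emph{Proof of \eqref{q2}.} We first show that
\begin{equation}\label{dual}
\Big|\int_\T h_t\zeta_x\Big|\lesssim M^{1/2}d\,\tn\zeta_0\qquad\text{for all }\zeta\in H^2(\T).
\end{equation}
Let $\vartheta=\min\{1,(2-\Lambda h)_+\}$. From $h_t=-F_x$ we get
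\[
\int h_t\zeta_x=\int\vartheta F\zeta_{xx}+\int\big((1-\vartheta)h_t+\vartheta_xF\big)\zeta_x .
\]
Where $\Lambda h\le2$ we have $\ell^{-4}\le3\Lambda h^{-3}$. Where $\Lambda h\ge1$ we have $\ell^{-2}\le2\Lambda/h$. Where both hold, $|h_x|^3\lesssim Mh\lesssim1$, and so $|\vartheta_x|\lesssim1/h$. Therefore
\[
\|\vartheta F/\ell^2\|^2+\big\|\big((1-\vartheta)h_t+\vartheta_xF\big)/\ell\big\|^2\lesssim\Lambda\int\Big(\frac{F^2}{h^3}+\frac{h_t^2}{h}\Big)\lesssim Md^2,
\]
which proves \eqref{dual}. Since $\langle v_t,\zeta\rangle=-\int h_t(\varphi\zeta)_x-\frac12\int\varphi'h_t\zeta$, it follows that
\begin{equation}\label{vt}
|\langle v_t,\zeta\rangle|\lesssim M^{1/2}d\,\tn\zeta_0,\qquad\|v_t\|_{H^{-1}}\lesssim d .
\end{equation}
Following \eqref{qt}, write $q_t=z_1+z_2$ with $Lz_1=av_t+a_te$ and $Lz_2=-\kappa v_{txx}$.

To estimate $z_1$, let $\tn\zeta_{-4}\le1$. By \eqref{w1} we have $\tn{a\zeta}_0\lesssim1$ and $|a\zeta|\lesssim\ell^{-1/2}$. Using $|a_t|\le3a|h_t|/h$, \eqref{ell1} and $\|h_t\|^2\le2M$, we obtain
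\[
\int|a_te\zeta|\lesssim\int\frac{|h_t||e|}{h\ell^{1/2}}\le\Lambda^{-1/2}\|h_t\|\,\|e/\ell^2\|\lesssim J_v^{1/2}.
\]
With \eqref{vt} and \eqref{w2} this gives
\begin{equation}\label{z1}
\tn{z_1}_0\lesssim M^{1/2}d+J_v^{1/2}.
\end{equation}

We estimate $z_2$ by duality. Let $\rho\in H^{-1}$ satisfy $|\langle\rho,\zeta\rangle|\le\|\zeta/\ell\|+\|\zeta_x\|$ for all $\zeta$, and let $Z=L^{-1}\rho\in H^3$. By \eqref{w2} with $p=-3$, $\|Z/\ell^3\|+\|Z_{xx}/\ell\|\lesssim1$. Testing $LZ=\rho$ with $-Z_{xx}$ gives
\[
\|Z_{xxx}\|^2\le\|Z/\ell^3\|\,\|Z_{xx}/\ell\|+\|Z_{xx}/\ell\|+\|Z_{xxx}\|.
\]
Thus $\|Z_{xx}\|_{H^1}\lesssim1$, and $|\langle\rho,z_2\rangle|=\kappa|\langle v_t,Z_{xx}\rangle|\lesssim\kappa d$. Consequently
\begin{equation}\label{z2}
\|z_2/\ell\|+\|\partial_xz_2\|\lesssim\kappa d,\qquad \|z_2\|\lesssim\kappa^{1/2}d .
\end{equation}
Now \eqref{q2} follows from \eqref{z1}, \eqref{z2}, \eqref{dual} applied to $\zeta=z_1$, and $\|h_t\|\lesssim d$.

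\emph{Proof of \eqref{q3}.} We have $\|e/h\|\le J_v^{1/2}/\Lambda$. Integrating the derivative of $e^2/h$ gives
\[
\|e^2/h\|_\infty\lesssim\|h\|_{C^1}\|e/h\|^2+\|e/h\|\,\|e_x\|\lesssim J_v .
\]
At a positive maximum of $(q^\circ)^2/h$ we have $2hq^\circ_x=q^\circ h_x=(q^\circ)^2+q^\circ e^\circ$. Hence
\[
\|(q^\circ)^2/h\|_\infty\le4\|q^\circ_x\|_\infty+\|(e^\circ)^2/h\|_\infty\lesssim J^{1/2}+J .
\]
This is the claim for $\varphi=1$, and it also shows $h_x^2/h\lesssim J^{1/2}+J$. For general $\varphi$, the competitor $\varphi q^\circ-\frac12\varphi'h$ and the inequality $\kappa\le a$ give $J_v\lesssim J+M$. It remains to note that $q^2/h\lesssim h_x^2/h+h+e^2/h$.
\end{proof}

\subsection{The key estimate}\label{ssec:key}
Put $\cD=J+\int_\T W''(h_x)h_{xx}^2\,dx$.

\begin{proposition}\label{prop:key}
There is $M_0\ge1$ with the following property. Suppose $E\le M$ on a time interval, where $M\ge M_0$. Then on this interval there are absolutely continuous functions $P_0,P_1$ with $|P_0|\lesssim M^2$ and $|P_1|\lesssim M$ such that, almost everywhere,
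\begin{gather}
\frac d{dt}(S+P_0)+\frac12\cD\le CM(b+b^2)+CG^2M^{-9/5},\label{I}\\
K(h)\le CM^{2/5}\cD^{1/2},\label{II}\\
|G|\le\frac d{dt}P_1+CM^{1/5}\cD^{3/4}+CM^{3/5}(b+b^2).\label{III}
\end{gather}
If the solution is periodic and $E\le M$ on $\R$, then $P_0$ and $P_1$ are periodic. Furthermore, for $\varphi\in C^3(\T)$ and $s\le t$ in the interval,
\begin{equation}\label{IV}
\Big|\int_\T\frac{\varphi}{h(t)}-\int_\T\frac{\varphi}{h(s)}\Big|\le C(M)\|\varphi\|_{C^3}\Big(1+\int_s^t\big(1+|G|+\cD+b^2\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{weak} with $\psi=q\chi(y/h)$, where $q$ is the function from Subsection~\ref{ssec:smooth}.

\emph{Step 1: inertia, convection and forces.} We have
\[
|\bw|\lesssim\frac{|q|(1+|h_x|)}h+|q_x|,\qquad |\psi_t|\lesssim|q_t|+\frac{|q||h_t|}h .
\]
By \eqref{q1} and Lemma~\ref{lem:geo}, $\|\bw\|^2\lesssim M^{13/10}$. So $|\Pi(\psi)|\lesssim M^2$, and the terms with $\ff$ and $g$ are $\lesssim Mn$. Next, $\|\psi_t\|\lesssim M^{1/10}\|q_t\|+M^{1/2}d$. Hence \eqref{q2} gives
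\[
\Big|\int\omega\psi_t\Big|+\Big|\int h_th_xq_t\Big|+\Big|\int h_tq_{xt}\Big|\lesssim Md^2+M^{1/2}d\,J_v^{1/2}.
\]
Since $\|\bu/h\|\lesssim d$, $\|\bu\|+\|h_t\|\lesssim M^{1/2}$ and $\|q_x\|_\infty\le J_v^{1/2}$, we also have
\[
\int|\bu||\nabla\bu||\bw|+\int h_t^2|q_x|\lesssim M^{9/10}d^2+M^{1/2}d\,J_v^{1/2}.
\]
Altogether,
\begin{equation}\label{Rest}
|\cR(\psi)|\lesssim M(d^2+n)+M^{1/2}d\,J_v^{1/2}.
\end{equation}

\emph{Step 2: the viscous term.} We use $\operatorname{div}\bu=0$, then $u_1\in H^1_0(\Omega_h)$ and $\chi'''=-12$ on $(0,1)$:
\begin{align*}
\int\nabla\bu:\nabla\bw&=\int\big(\partial_yu_1\psi_{yy}+2\partial_xu_1\psi_{xy}-\partial_xu_2\psi_{xx}\big)\\
&=12\int_\T\frac{Fq}{h^3}-\int_{\Omega_h}\big(2u_1\psi_{xxy}+\partial_xu_2\psi_{xx}\big).
\end{align*}
Direct differentiation gives
\[
|\psi_{xx}|+h|\psi_{xxy}|\lesssim|q_{xx}|+\frac{|q_xh_x|}h+\frac{|q|}h\Big(|h_{xx}|+\frac{h_x^2}h\Big).
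\]
The squared $L^2(\Omega_h)$ norm of the right-hand side is bounded by a constant times
\[
\|h\|_\infty J_v+\|q_x\|_\infty^2\int\frac{h_x^2}h+\Big\|\frac{q^2}h\Big\|_\infty\int\Big(h_{xx}^2+\frac{h_x^4}{h^2}\Big)\lesssim MX .
\]
Also $|\int Fe/h^3|\lesssim d\,J_v^{1/2}$, because $a\ge h^{-3}$. With \eqref{exact} we conclude that
\begin{equation}\label{Vest}
\Big|\int\nabla\bu:\nabla\bw-\frac d{dt}\int_\T\frac{6\varphi}h\Big|\lesssim M^{1/2}d\,X^{1/2}.
\end{equation}

\emph{Step 3: proof of \eqref{I} and \eqref{IV}.} By \eqref{bil}, \eqref{q1} and \eqref{q3}, we have $|\cK(q)|\le C(M)(1+J)$ and $|\int q|\le C(M)$. Inserting this, \eqref{Rest} and \eqref{Vest} in \eqref{weak} gives \eqref{IV}.

Now let $\varphi=1$ and $P_0=\Pi(\psi)$. From \eqref{bil} and $q_x^\circ=h_{xx}-e^\circ_x$ we get
\[
\cK(q^\circ)\ge J+\frac12\int W''(h_x)h_{xx}^2-\frac12\|W''(h_x)\|_\infty\|e_x^\circ\|^2 .
\]
The last term is at most $CM^{2/3}\kappa^{-1}J$, which is at most $J/8$ if $M_0$ is large. Since $\int h_x=0$,
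\[
\Big|G\int q^\circ\Big|\le|G|\,\|h\|\,\|e^\circ/h\|\le C|G|M^{-9/10}J^{1/2}\le J/8+CG^2M^{-9/5}.
\]
By \eqref{q3} and Young's inequality, the errors in \eqref{Rest} and \eqref{Vest} add up to at most $J/4+CM(b+b^2)$. This proves \eqref{I}.

\emph{Step 4: proof of \eqref{II}.} We have
\[
\|h_x\|^2\le\|h_{xx}\|^2=-\int h_xq^\circ_{xx}+\int h_{xx}e^\circ_x\lesssim\big(M^{2/5}+M^{1/2}\kappa^{-1/2}\big)J^{1/2}\lesssim M^{2/5}J^{1/2}.
\]
If $\beta>0$, then in addition
\[
\int h_x^4=-3\int hh_x^2h_{xx}\lesssim\|h\|_{L^4}\|h_x\|_{L^4}\cD^{1/2}\lesssim M^{3/20+1/4}\cD^{1/2}=M^{2/5}\cD^{1/2}.
\]

\emph{Step 5: proof of \eqref{III}.} We test with a flux that is supported where the channel is wide. Fix a smooth convex function $\theta$ with $\theta(s)=0$ for $s\le\frac14$, $\theta(s)=s-\frac12$ for $s\ge\frac34$, and $0\le\theta'\le1$. Let $m$ be the mollification in $x$ of $\theta(h)$ at the length $cM^{-2/5}$. For small $c$ we have $h\ge\frac18$ on the support of $m$. Thus $\psi=m\chi(8y)$ is admissible and has flux $m$. Moreover $\int m\ge\frac12$, and
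\begin{gather*}
\|m\|_\infty\lesssim M^{1/5},\qquad\|m_x\|_{L^p}\le\|h_x\|_{L^p},\qquad \|m_t\|\lesssim d,\qquad\|m_{xt}\|\lesssim M^{2/5}d,\\
\|m_{xx}\|\lesssim K(h)^{1/2},\qquad\|m_{xxxx}\|\lesssim M^{4/5}K(h)^{1/2}.
\end{gather*}
For the last line we used $|\theta''(h)|h_x^2\lesssim h_x^2/h$. It follows that
\[
\|\bw\|_\infty\lesssim M^{2/5},\qquad\|\nabla\bw\|\lesssim M^{3/5},\qquad\|\psi_t\|\lesssim M^{1/10}d .
\]
Since $\|\bu\|\lesssim M^{1/5}d$, we obtain
\[
|\Pi(\psi)|\lesssim M,\qquad|\cR(\psi)|+\Big|\int\nabla\bu:\nabla\bw\Big|\lesssim M^{3/5}(b+b^2).
\]
Finally, $\|e^\circ\|\le\|h\|_\infty\|e^\circ/h\|\lesssim M^{-4/5}J^{1/2}$. Hence, by \eqref{II},
\[
|\cK(m)|=\Big|\int q^\circ_{xx}m_{xx}+e^\circ m_{xxxx}+W''(h_x)h_{xx}m_x\Big|\lesssim\big(\cD K(h)\big)^{1/2}\lesssim M^{1/5}\cD^{3/4}.
\]
Multiplying \eqref{weak} by $2\operatorname{sgn}G$ gives \eqref{III} with $P_1=2\operatorname{sgn}(G)\,\Pi(\psi)$.
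\end{proof}

The kinetic energy is $\lesssim M^{2/5}d^2$. So \eqref{II}, \eqref{III} and H\"older's inequality give, on an interval of length $\tau$ and with $\mathcal J=\int\cD\,dt$,
\begin{equation}\label{V}
\int(E+|G|)\,dt\lesssim M+M^{2/5}\tau^{1/2}\mathcal J^{1/2}+M^{1/5}\tau^{1/4}\mathcal J^{3/4}+M^{3/5}\int(b+b^2)\,dt .
\end{equation}

\subsection{A narrow gap blocks the flux}

\begin{lemma}\label{lem:neck}
Let $R\ge M_0$. Suppose that $E\le R$ on $[t_0,t_1]$ and
\[
|G|\le R,\qquad t_1-t_0\le R,\qquad\int_{t_0}^{t_1}b^2\le R,\qquad S(t_1)\ge S(t_0)-R .
\]
Put $\eps=\min_xh(t_0,x)$. Then there is $x_1\in\T$ such that, for all $t\in[t_0,t_1]$,
\[
\min_xh(t,x)+\int_{t_0}^{t_1}|F(s,x_1)|\,ds\le C(R)\eps^{1/9},\qquad\Big|\int_{t_0}^t\Phi\Big|\le1+C(R)\eps^{1/9}.
\]
\end{lemma}

\begin{proof}
All constants here depend on $R$. By \eqref{I} with $M=R$ we have $\int_{t_0}^{t_1}\cD\le C$. Let $h(t_0,x_0)=\eps\le1$, and put $r=B\eps^{1/9}$ with $B\ge2$ to be chosen. If $r\ge\frac14$, the first claim follows from $\min h\le1$ and $\|F\|_\infty\lesssim d$.

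Otherwise let $U=(x_0-r,x_0+r)$. Take $0\le\varphi\le1$ supported in $U$, equal to one on the middle half of $U$, with $\|\varphi\|_{C^3}\le Cr^{-3}$. By \eqref{spike} and \eqref{IV},
\[
\int_\T\frac\varphi{h(t)}\ge c\,\eps^{-1/3}-Cr^{-3}=(cB^3-C)r^{-3}\ge2\qquad\text{for all }t\in[t_0,t_1],
\]
provided $B$ is large. Thus $\inf_Uh(t)\le r$. Since $|h_x|\le C$, it follows that $h\le Cr$ on $[t_0,t_1]\times U$. Then
\[
\int_U|F|\,dx\le Cr^2\|F/h^{3/2}\|\le Cr^2d .
\]
Integrating in time and averaging over $U$ yields the point $x_1$.

For the second claim, let $x\in[x_1,x_1+1]$. Then
\[
\int_{t_0}^t\big(F(s,x)-F(s,x_1)\big)\,ds=\int_{x_1}^x\big(h(t_0)-h(t)\big)\in[-1,1],
\]
and we integrate in $x$.
\end{proof}

\begin{proof}[Proof of \eqref{gapflux}]
Constants here depend on $A$ and on an upper bound for $N$. By \eqref{energy} over one period, $\int_0^Tb^2\le C$. Put $M=M_0+|G|+\sup E$. Integrating \eqref{I} over a period gives $\int_0^T\cD\le CM$. Then \eqref{V} gives
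\[
|G|+\int_0^TE\,dt\le CM^{19/20}.
\]
By \eqref{energy} and $|\Phi|\lesssim d$, the oscillation of $E$ is at most $C(1+|G|)$. Hence $M\le CM^{19/20}$, so $M\le C$. Now apply Lemma~\ref{lem:neck} on $[t_0,t_0+T]$, where $t_0$ is a time at which $h$ attains its minimum. It gives $|Q|\le C(\min h)^{1/9}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abs}}
We use the functional
\[
Y(t)=S(t)+C_1\hat E(t)^2,\qquad \hat E=E+|G|,
\]
with a constant $C_1$ fixed below. By \eqref{spike}, a bound for $Y$ bounds $E$ from above and $h$ from below.

We first record a crude estimate. By \eqref{energy} and \eqref{I}, for $t_0\le t\le t_0+\tau$,
\begin{equation}\label{crude}
\hat E(t)+\int_{t_0}^tb^2\le R,\qquad S(t)\le S(t_0)+R,
\end{equation}
where $R$ depends only on upper bounds for $\tau$, $E(t_0)$, $|G|$ and $N$.

We say that $Y$ \emph{descends from $t_0$} if there is $t_1>t_0$ such that $Y(t_1)\le Y(t_0)-1$ and $Y\le C_*Y(t_0)$ on $[t_0,t_1]$. Here $C_*\ge2$ is the constant given by the next lemma.

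\begin{lemma}\label{lem:window}
There are constants $C_0,C_1,C_*$ with the following property. Let $M=4\hat E(t_0)$ and $\tau=M^{19/20}$. Suppose that $M\ge C_0(1+N)^{40}$ and
\begin{equation}\label{work}
G\int_{t_0}^t\Phi\le\frac14\int_{t_0}^td^2+\frac M2\qquad\text{for }t_0\le t\le t_0+\tau .
\end{equation}
Then $Y$ descends from $t_0$, with $t_1\le t_0+\tau$.
\end{lemma}

\begin{proof}
If $C_0$ is large, then $M\ge M_0$ and the last term of the first inequality in \eqref{energy} is at most $M/4$ on $[t_0,t_0+\tau]$. Hence on this interval $\hat E\le M$ and $\int(b+b^2)\lesssim M$. So \eqref{I} gives
\begin{equation}\label{win}
S(t)-S(t_0)+\frac12\int_{t_0}^t\cD\le C_2M^2 .
\end{equation}
Put $C_1=32(C_2+1)$. Since $Y(t_0)\ge C_1M^2/16$, we have $Y\le C_*Y(t_0)$ on the whole interval.

Suppose first that $\hat E(t_1)\le M/8$ for some $t_1$ in the interval. Then
\[
Y(t_1)-Y(t_0)\le C_2M^2-\tfrac3{64}C_1M^2\le-1 .
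\]
Otherwise the left-hand side of \eqref{V} is at least $M\tau/8=M^{39/20}/8$. The first and last terms on its right-hand side are $\lesssim M^{8/5}$. For large $C_0$ we deduce
\[
\mathcal J\ge c\min\{M^{6/5},M^{16/15}\}\,\tau=cM^{121/60}.
\]
By \eqref{win}, $Y(t_0+\tau)-Y(t_0)\le(C_1+C_2)M^2-\frac c2M^{121/60}$. This is at most $-1$ if $C_0$ is large.
\end{proof}

\begin{lemma}\label{lem:descend}
There is $N_0\in(0,1]$ with the following property. If $|G|\ge G_0(N)$, then $Y$ descends from every $t_0$ with $Y(t_0)\ge Y_0$. Here $Y_0$ depends only on upper bounds for $N$ and $|G|$.
\end{lemma}

\begin{proof}
By the second inequality in \eqref{energy}, condition \eqref{work} holds as soon as $CG^2M^{19/20}\le M/2$. So there is $E_1$, depending on upper bounds for $N$ and $|G|$, such that Lemma~\ref{lem:window} applies whenever $E(t_0)\ge E_1$.

Let now $E(t_0)<E_1$. We consider the interval $[t_0,t_0+\tau_0]$, where $\tau_0$ is specified below independently of $Y_0$. Let $R$ be the constant in \eqref{crude} for this interval. For large $Y_0$ we have $Y\le2Y(t_0)$ there. If $S(t_0+\tau_0)\le S(t_0)-1-C_1R^2$, then $Y$ descends from $t_0$. If not, Lemma~\ref{lem:neck} applies, with a larger $R$ and with $\eps\le6/S(t_0)$. As $S(t_0)\ge Y_0-C_1R^2$, for large $Y_0$ we get
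\begin{equation}\label{sealed}
\min_xh(t,x)\le\frac12,\qquad\Big|\int_{t_0}^t\Phi\Big|\le2\qquad\text{for }t_0\le t\le t_0+\tau_0 .
\end{equation}

\emph{Case 1: $|G|\ge C_0(1+N)^{40}$.} Choose $\tau_0\ge4(E_1+|G|)$, so that $\tau_0\ge\tau$ in Lemma~\ref{lem:window}. By \eqref{sealed}, $G\int_{t_0}^t\Phi\le2|G|\le M/2$. So Lemma~\ref{lem:window} applies.

\emph{Case 2: $N\le N_0$ and $|G|\le G_1:=2^{40}C_0$.} Here we take for $E_1$ the value that corresponds to the bounds $1$ and $G_1$. We choose $M$, then $\tau_0$, then $N_0$.

Let $M\ge M_0+E_1+3G_1+1$. If $N_0$ is so small that $CN_0^2(1+\tau_0)\le1$, then \eqref{energy} and \eqref{sealed} give $\hat E\le M$ and $\int b^2\lesssim M$ on the interval. By \eqref{sealed} we have $K(h)\ge\frac18$, so \eqref{II} gives $\cD\ge cM^{-4/5}$. Fix $M$ so large that the term $CG_1^2M^{-9/5}$ in \eqref{I} is at most $\frac c4M^{-4/5}$. Then \eqref{I} yields
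\[
Y(t_0+\tau_0)-Y(t_0)\le C(M)\big(1+\tau_0^{1/2}\big)-\tfrac c4M^{-4/5}\tau_0 .
\]
Fix $\tau_0$ so that the right-hand side is at most $-1$, and then fix $N_0$ as required above. These choices depend only on $T,\alpha,\beta$.

The two cases cover all pairs with $|G|\ge G_0(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
By \eqref{crude} there is $Y_1\ge Y_0$ such that $Y(t)<Y_0$ implies $Y\le Y_1$ on $[t,t+1]$. We define a sequence of times, starting from $t_0=0$. If $Y(t_k)\ge Y_0$, let $t_{k+1}$ be given by Lemma~\ref{lem:descend}. Otherwise let $t_{k+1}=t_k+1$.

Each step of the first kind lowers $Y$ by at least one. Hence there are infinitely many steps of the second kind, and $t_k\to\infty$. The first of them is preceded by at most $Y(0)$ steps, whose lengths are bounded in terms of $Y(0)$. During these steps $Y\le C_*Y(0)$. Afterwards $Y(t_k)\le Y_1$ for every $k$, and so $Y\le C_*Y_1$ at all later times.
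\end{proof}

\subsection{The Galerkin scheme}
Let $\mathcal T_k$ be the space of real trigonometric polynomials of degree at most $k$. Let $p_1,p_2,\dots$ be the eigenfunctions of $\partial_s^4$ in $H^2_0(0,1)$, and put
\[
\cV_k=\mathcal T_k\otimes\operatorname{span}\{\chi,p_1,\dots,p_k\}\subset\cV .
\]
A \emph{Galerkin solution} is a pair $h(t)\in\mathcal T_k$, $\hat\Psi(t)\in\cV_k$ such that $h$ is positive with mean one, $h_t=-F_x$, and \eqref{weak} holds for all time-independent $\hat\psi\in\cV_k$. Note that
\[
\Pi(\psi)=(\hat\Psi,\hat\psi)_h:=\int_{\Omega_h}\bu\cdot\bw+\int_\T F_xq_x
\]
is a scalar product, and that $\psi_t=-s\hat\psi_sh_t/h$ for such $\hat\psi$. So this is an ordinary differential equation of Carath\'eodory type for $(h,\hat\Psi)$. By linearity and the integration by parts \eqref{ibp}, identity \eqref{weak} then holds for all $\hat\psi\in H^1_t\cV_k$. The choice $\psi=\Psi$ gives Definition~\ref{def:weak}(iii) with equality, and hence \eqref{energy}.

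We need one more test function, a variant of the one in \cite{MS1}. For $j\ge0$ let $h^{>j}$ be the part of $h$ with Fourier modes of order greater than $j$. Take $\psi=q\chi(y/h)$ with $q_x=-h^{>j}$ and $\int q=0$. Suppose that
\begin{equation}\label{box}
h\ge1/R,\qquad\|h\|_{C^1(\T)}\le R,
\end{equation}
and put $\delta_j=\|h^{>j}\|_{C^1}$. With constants that depend on $R$, we have
\[
\|\bw\|_\infty\lesssim\delta_j,\qquad\|\nabla\bw\|\lesssim\delta_j(1+\|h_{xx}\|),\qquad\|\psi_t\|\lesssim\|h_t^{>j}\|+\delta_jd .
\]
The trace theorem gives $\|h_t^{>j}\|\lesssim(1+j)^{-1/2}d$. Therefore $|\Pi(\psi)|\lesssim\delta_jE^{1/2}$ and
\begin{equation}\label{high}
\frac d{dt}\Pi(\psi)+\langle K'(h),h^{>j}\rangle\lesssim\delta_j\big(b+b^2+d\|h_{xx}\|\big)+(1+j)^{-1/2}d^2 .
\end{equation}

\begin{lemma}\label{lem:gal}
Every $T$-periodic Galerkin solution that satisfies \eqref{box} and $|G|\le R$ has $\sup E\le C(R,N)$, independently of $k$.
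\end{lemma}

\begin{proof}
By \eqref{energy}, $\int_0^Tb^2\le C$ and the oscillation of $E$ is bounded. Integrate \eqref{high} with $j=0$ over a period and use $\langle K'(h),h-1\rangle\ge2K(h)$. This bounds $\int_0^TK(h)$. The kinetic energy is bounded by $Cd^2$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $(\bu_k,h_k)$, with $k\to\infty$, be Galerkin solutions on a bounded interval $I$, for the data $\mu_k\ff$, $\mu_kg$, $G_k$. Suppose that $\mu_k\to\mu$, $G_k\to G$, and that $E_k$ and $1/h_k$ are uniformly bounded. Then a subsequence converges to a weak solution for the data $\mu\ff$, $\mu g$, $G$. Along it $h_k\to h$ in $C(\overline I;C^1(\T))$ and $\Phi_k\to\Phi$ in $L^2(I)$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $d_k$ is bounded in $L^2(I)$. Along a subsequence $h_k\to h$ in $C(\overline I;C^1)$ and $\hat\Psi_k\rightharpoonup\hat\Psi$ in $L^2_t\cV$.

\emph{The elastic energy.} In \eqref{high} we now have $\delta_j\lesssim(1+j)^{-1/2}$, and also $|\int W'(h_x)h_x^{>j}|\lesssim\delta_j$. So $\int_I\|\partial_x^2h_k^{>j}\|^2\lesssim(1+j)^{-1/2}$, uniformly in $k$. Hence $h_k\to h$ strongly in $L^2_tH^2$.

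\emph{The kinetic energy.} Let $\cH$ be the completion of $\cV$ for the scalar product $(\cdot,\cdot)_1$. The embedding $\cV\subset\cH$ is compact, and $\bigcup_j\cV_j$ is dense in $\cH$. The products $(\cdot,\cdot)_h$ are equivalent to $(\cdot,\cdot)_1$ and depend continuously on positive $h\in C^1$. Hence for each $\eps>0$ there is $j$ such that
\[
\|Z\|_\cH\le\eps\|Z\|_\cV+j\max\big\{|(Z,\hat\psi)_{h_k(t)}|:\ \hat\psi\in\cV_j,\ \|\hat\psi\|_\cV\le1\big\}
\]
for all $Z\in\cV$ and all $k,t$. Indeed, a normalised sequence of counterexamples would accumulate at a non-zero element of $\cH$ that is orthogonal to every $\cV_j$ for a limiting scalar product.

For fixed $\hat\psi\in\cV_j$, identity \eqref{weak} bounds $(\hat\Psi_k,\hat\psi)_{h_k}$ in $H^1(I)$. So these functions converge uniformly, and their limit is $(\hat\Psi,\hat\psi)_h$. Taking $Z=\hat\Psi_k-\hat\Psi$ above, we find $\hat\Psi_k\to\hat\Psi$ in $L^2_t\cH$. Thus $\hat\bu_k$ and $\partial_th_k$ converge strongly in $L^2$ in space and time.

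\emph{Passage to the limit.} Fix $\hat\psi\in H^1_t\cV_j$. After the change of variables to $\Omega_1$, the fields $\bw_k$ converge uniformly, while $\nabla\bw_k$ and $\partial_t\psi_k$ converge strongly in $L^2$. So we can pass to the limit in \eqref{weak}. The energy inequality follows from $E_k\to E$ in $L^1(I)$ and the weak lower semicontinuity of the dissipation.

For a general admissible $\psi$, write $\hat\psi=q\chi+\hat\psi_0$ with $\hat\psi_0(t)\in H_0^2(\Omega_1)$. Truncate the Fourier series of $q$, and the expansion of $\hat\psi_0$ in the products of Fourier modes with the $p_i$. The resulting stream functions converge in $L^4_t\cV\cap H^1_tL^2$, and their fluxes converge in $L^2_tH^3\cap H^1_tH^1$. All terms of \eqref{weak} are continuous for this convergence; for the convective term this follows from Ladyzhenskaya's inequality.
\end{proof}

\begin{remark}[The Cauchy problem]\label{rem:cauchy}
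Start the scheme from approximations of an initial state in $H^2\times\cH$ with positive gap, and fix $\tau>0$. By \eqref{energy}, the energy is bounded on $[0,\tau]$ as long as $h_k>0$. Suppose that, for infinitely many $k$, $\min h_k$ reaches a small value $\eps$ before time $\tau$. Lemma~\ref{lem:compact} then gives a weak solution whose gap also reaches $\eps$. For small $\eps$ this contradicts \eqref{crude} and \eqref{spike}. So the Galerkin solutions exist on $[0,\tau]$ for large $k$, with a uniform gap. A diagonal argument gives a weak solution on $(0,\infty)$.
\end{remark}

\subsection{End of the proof of Theorem~\ref{thm:main}}
The reflection $x\mapsto-x$ allows us to assume in (c) that the prescribed flux, now called $Q_*$, is positive. In case (a) let $G_*$ be the prescribed pressure gradient. In cases (b) and (c) choose
\[
G_*>\max\{G_0(N),\,C(N,A')\},
\]
with the constant from \eqref{gapflux}, where $A'=A$ in (b) and $A'=1$ in (c). In case (c) put $Q_0=1/(2G_*+1)$. Define
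\[
\Gamma_1=\max\{G,0\}\,Q-A\quad\text{in (b)},\qquad\Gamma_1=Q-Q_*\quad\text{in (c)}.
\]
We treat $G$ as an unknown, subject to a scalar equation $\Gamma=0$. We deform the problem in three stages, each with a parameter $\mu\in[0,1]$:
\begin{enumerate}
\item[1.] no forces, and $\Gamma=G-\mu G_*$;
\item[2.] forces $\mu\ff,\mu g$, and $\Gamma=G-G_*$;
\item[3.] forces $\ff,g$, and $\Gamma=(1-\mu)(G-G_*)+\mu\Gamma_1$.
\end{enumerate}
In case (a) the third stage is omitted.

\emph{Bounds along the deformation.} We claim that there is $R$ such that every periodic weak solution of one of these problems with $|G|\le2|G_*|+1$ satisfies
\begin{equation}\label{inside}
|G|\le|G_*|,\qquad h\ge2/R,\qquad\|h(t)\|_{C^1}\le R/2\quad\text{for all }t.
\end{equation}
In stages 1 and 2 this follows from Theorem~\ref{thm:abs}. Indeed $G_0(0)=0$, the function $G_0$ is non-decreasing, and a bound that holds eventually for a periodic solution holds at all times.

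Consider stage 3 with $\mu>0$. If $G\ge G_*$, then $\Gamma_1\le0$, and so $GQ\le A'$. This contradicts \eqref{gapflux} and the choice of $G_*$. Hence $G<G_*$ and $\Gamma_1\ge0$. This gives $Q\ge A/G_*$ in (b) and $Q\ge Q_*$ in (c). If $G\le-G_*$, then $GQ<0$, which again contradicts \eqref{gapflux}. So $|G|<G_*$. By \eqref{energy}, $GQ\lesssim G_*^2+N^2$. Now \eqref{gapflux} bounds $E$ from above and, since $Q$ is bounded away from zero, bounds $h$ from below. This proves \eqref{inside}.

\emph{The degree.} Write the $k$-th Galerkin system as $Z'=\mathfrak f(t,Z,G)$, where $Z=(h-1,\hat\Psi)$. Its periodic solutions with $\Gamma=0$ are the fixed points of the compact map
\[
(Z,G)\mapsto\big((\partial_t+1)^{-1}(Z+\mathfrak f(\cdot,Z,G)),\ G-\Gamma\big).
\]
This map acts on pairs of a continuous $T$-periodic function and a real number, and it depends continuously on $\mu$. We consider it on the closure of the bounded open set
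\[
\mathcal O_k=\Big\{\min h>1/R,\ \ \sup_t\|h\|_{C^1}<R,\ \ |G|<2|G_*|+1,\ \ \sup_t|Z|<R_k\Big\}.
\]
By Lemma~\ref{lem:gal} we can choose $R_k$ so that no fixed point in $\overline{\mathcal O_k}$ has $\sup|Z|=R_k$.

For large $k$ there is no fixed point on $\partial\mathcal O_k$ at any stage. Otherwise Lemma~\ref{lem:gal} and Lemma~\ref{lem:compact}, applied on $(-T,2T)$, would give a periodic weak solution of one of the deformed problems that violates \eqref{inside}. So the Leray--Schauder degree \cite{De} on $\mathcal O_k$ is constant along the deformation.

At the beginning of stage 1 we have $G=0$ and there are no forces. The energy identity gives $\bu=0$. Then $\langle K'(h),h-1\rangle=0$, and so $h=1$. The same argument applies to the system linearised at this point, which therefore has no non-trivial periodic solution. The only fixed point is thus non-degenerate, and the degree is $\pm1$.

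Consequently, for all large $k$, the final problem has a periodic Galerkin solution in $\mathcal O_k$. By Lemmas~\ref{lem:gal} and~\ref{lem:compact}, a subsequence converges to a periodic weak solution with $h\ge1/R$, and the condition on $G$ and $Q$ passes to the limit. This proves Theorem~\ref{thm:main}. \qed

\section{Appendix}\label{sec:app}

\subsection{Inequalities for the fluid}
The first, fourth and fifth bounds below are standard, see \cite{GH,Liu}. The others rely on the constraint $|\Omega_h|=1$.

\begin{lemma}\label{lem:fluid}
Let $\bu$ be as in Definition~\ref{def:weak}(i). With an absolute constant,
\[
\|\bu/y\|+\|u_1\|+\|h_t\|+\|h_t/h^{1/2}\|+\|F/h^{3/2}\|+\|F\|_\infty\lesssim\|\nabla\bu\|.
\]
In particular $\|\bu/h\|+|\Phi|\lesssim\|\nabla\bu\|$ and $\|\bu\|\lesssim\|h\|_\infty\|\nabla\bu\|$.
\end{lemma}

\begin{proof}
The bound for $\bu/y$ is Hardy's inequality on vertical segments. The Cauchy--Schwarz inequality on these segments gives $h_t^2\le h\int_0^h|\partial_yu_2|^2dy$ and $F^2\le h^3\int_0^h|\partial_yu_1|^2dy$.

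Extend $u_1\in H^1_0(\Omega_h)$ by zero. In the region $y<2$, Hardy's inequality bounds its $L^2$ norm. For $y>2$ the set $\{x:h(x)>y\}$ has measure at most $\frac12$, so Poincar\'e's inequality in $x$ applies. This bounds $\|u_1\|$. Next,
\[
\|h_t\|^2=2\int u_2\partial_yu_2=-2\int u_2\partial_xu_1=2\int u_1\partial_xu_2\lesssim\|\nabla\bu\|^2 .
\]
Finally $\|F\|_\infty\le|\Phi|+\|F_x\|\le\|u_1\|+\|h_t\|$.
\end{proof}

\subsection{Inequalities for the gap}
The first inequality below is of Glaeser type; compare \cite{GH,Liu}.

\begin{lemma}\label{lem:geo}
Let $h>0$, $\int_\T h=1$ and $K(h)\le M$, where $M\ge1$. Then
\begin{gather*}
|h_x|^3\lesssim Mh,\qquad\|h\|_\infty\lesssim M^{1/5},\qquad\|h_x\|_\infty\lesssim M^{2/5},\\
\int_\T\frac{h_x^4}{h^2}\le9\|h_{xx}\|^2,\qquad\|W''(h_x)\|_\infty\lesssim M^{2/3}.
\end{gather*}
If $h$ attains its minimum $\eps$ at $x_0$, then
\begin{equation}\label{spike}
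\int_{|x-x_0|<\eps^{2/3}/2}\frac{dx}h\ge cM^{-1/2}\eps^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
For all $s\in\R$ we have
\[
0<h(x+s)\le h(x)+sh_x(x)+|s|^{3/2}\|h_{xx}\|.
\]
The choice $s=-2h(x)/h_x(x)$ gives $|h_x|^3\le8h\|h_{xx}\|^2$. The choice $x=x_0$ gives \eqref{spike}.

Let $H=\|h\|_\infty$. By the first inequality, $h\ge H/2$ on an interval of length $\min\{1,cH^{2/3}M^{-1/3}\}$. Since $\int h=1$, we get $H\lesssim M^{1/5}$, and then $\|h_x\|_\infty\lesssim M^{2/5}$.

The fourth inequality follows from $\int h_x^4/h^2=3\int h_x^2h_{xx}/h$. Finally, if $\beta>0$, then $\|h_x\|_\infty^3\le3\|h_x\|_{L^4}^2\|h_{xx}\|\lesssim M$, which bounds $W''(h_x)=\alpha+3\beta h_x^2$.
\end{proof}

\end{document}
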